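\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fnt}{\dot{\mathfrak{n}}}
\newcommand{\tcN}{\widetilde{\mathcal{N}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\weyl}{\mathsf{M}}
\newcommand{\coweyl}{\mathsf{N}}
\newcommand{\irr}{\mathsf{L}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Perv}{\mathsf{Perv}}
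\newcommand{\mix}{\mathrm{mix}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\vs}{\varsigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[The formality and induction theorems]{A short proof of the formality
and induction theorems for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the formality theorem and the induction theorem of
Achar--Riche. These describe regular and singular blocks of a reductive group,
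in characteristic larger than the Coxeter number, by equivariant coherent
sheaves on cotangent bundles of partial flag varieties. All parabolic subgroups
are treated, together with the compatibilities between them. The first theorem
comes from an explicit functor built on the Lie algebra homology of the
Steinberg module, and the second from a dimension count across the walls of
alcoves. We also recover the graded Finkelberg--Mirkovi\'c conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The categories involved}

Let $\bk$ be an algebraically closed field of characteristic $\ell$, and let
$G$ be a connected reductive group over $\bk$ with simply connected derived
subgroup and Coxeter number $h<\ell$. Fix a maximal torus and a Borel subgroup
$T\subset B$. Write $\bX$ for the weight lattice, $W$ for the Weyl group and $S$
for the set of simple reflections. The roots of $B$ are the negative ones. A dot
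denotes the Frobenius twist, and $V^{[1]}$ is the pullback of a representation
$V$ along the Frobenius morphism. The group $\Waff=W\ltimes\bX$ acts on $\bX$ by
$(wt_\lambda)\bullet\mu=w(\mu+\ell\lambda+\rho)-\rho$.

For $I\subset S$, let $P_I\supset B$ be the associated parabolic subgroup and
$\fn_I$ the Lie algebra of its unipotent radical. Choose lifts $\vs_s\in\bX$ of
the fundamental weights, and put
\[
\vs_I=\sum_{s\in I}\vs_s,\qquad \St_I=\Ind_B^{P_I}\bk((\ell-1)\vs_I),\qquad
\tcN_I=\dot G\times^{\dot P_I}\fnt_I .
\]
Let $z\in\Gm$ act on $\fnt_I$ by $z^{-2}$, and let $\la1\ra$ be the twist by the
tautological character of $\Gm$. We will compare three categories:
\begin{itemize}
\item $\cC_I=\Db\Coh^{\dot G\times\Gm}(\tcN_I)$;
\item $\cD_I=\Db_{\mathrm{Stein}}(P_I)$, the triangulated subcategory of the
derived category of $P_I$-modules generated by the $\St_I\otimes V^{[1]}$, for
$V$ a finite-dimensional $\dot P_I$-module;
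\item $\Db\Rep_I(G)$, where $\Rep_I(G)$ consists of the finite-dimensional
$G$-modules whose composition factors have highest weights in
$\Waff\bullet(-\vs_I)$.
\end{itemize}
For $J\subset I$ and $\gamma=\vs_I-\vs_J$, each family has a functor from level
$J$ to level $I$. For the third it is the translation functor $T_J^I$. For the
first two, using the natural maps
$\tcN_J\xleftarrow{e}\dot G\times^{\dot P_J}\fnt_I\xrightarrow{p}\tcN_I$, they
are
\[
\Pi_{J,I}(\cF)=Rp_*Le^*\bigl(\cF\otimes\cO(-\gamma)\bigr),\qquad
a_{J,I}(Y)=R\Ind_{P_J}^{P_I}\bigl(Y\otimes\bk(-\gamma)\bigr).
\]

\subsection{Statements}

A triangulated functor $\varphi$ is \emph{degrading} for an autoequivalence
$\{1\}$ of its source if its image generates its target, and if there is an
isomorphism $\varphi\circ\{1\}\cong\varphi$ for which all the maps
\begin{equation}\label{eqn:degr}
\bigoplus_{k\in\Z}\Hom(N\{k\},M)\to\Hom(\varphi N,\varphi M)
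\end{equation}
are bijective. Our goal is to reprove the two main results of Achar--Riche
\cite{AR}.

\begin{thm}[Formality theorem]\label{thm:formality}
There are functors $F_I:\cC_I\to\cD_I$, degrading for $\la1\ra[1]$, with natural
isomorphisms $F_I(\cF\otimes V)\cong F_I(\cF)\otimes V^{[1]}$ for
finite-dimensional $\dot G$-modules $V$, and with isomorphisms
$F_I\circ\Pi_{J,I}\cong a_{J,I}\circ F_J$ for $J\subset I$.
\end{thm}

\begin{thm}[Induction theorem]\label{thm:induction}
For every $I\subset S$, the functor $\Gamma_I=R\Ind_{P_I}^G$ restricts to an
equivalence $\cD_I\simto\Db\Rep_I(G)$. There are natural isomorphisms
$\Gamma_I(Y\otimes V^{[1]})\cong\Gamma_I(Y)\otimes V^{[1]}$ for
finite-dimensional $\dot G$-modules $V$, and isomorphisms
$\Gamma_I\circ a_{J,I}\cong T_J^I\circ\Gamma_J$ for $J\subset I$.
\end{thm}

The graded Finkelberg--Mirkovi\'c conjecture, which is the main application
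given in \cite{AR}, is deduced in Section~\ref{sec:fm}.

\subsection{Lie algebra homology and the formality theorem}

The homology of $\fn_I$ with coefficients in the Steinberg module of $G$ is
computed by a complex $C_I$ on which $\bigwedge\fnt_I$ acts. Identify $\cC_I$
with a derived category of graded $\Sym(\fnt_I^*)$-modules. Up to a twist, our
functor is
\[
M\mapsto M^{[1]}\otimes C_I,\quad\text{with the Koszul differential.}
\]
The point is to test everything on sheaves supported on the zero section
(Lemma~\ref{lem:zero}). These are sent to Chevalley--Eilenberg complexes, and a
weight estimate shows that only the degree-$0$ term of such a complex has
morphisms to $\cD_I$. This gives both the degrading property and the
compatibility with $\Pi_{J,I}$.

\subsection{Dimension counting and the induction theorem}

For $X,X'\in\cD_\varnothing$ and a regular weight $\nu$, consider the number
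\[
\dim\Hom_G\bigl(R\Ind_B^G(X\otimes\bk(\nu)),\,R\Ind_B^G(X'\otimes\bk(\nu))\bigr).
\]
Two long exact sequences show that it does not change when $\nu$ crosses a wall.
For $X=\bk(\ell\lambda)$ and $\nu=-\ell\lambda$, it equals $\dim\Hom_B(X,X')$ by
adjunction. Since $X'$ is an \emph{arbitrary} complex in $\cD_\varnothing$, this
equality of dimensions already forces full faithfulness (Lemma~\ref{lem:dim}).
The parabolic case is then reduced to the Borel case by one commutative square.

\subsection{Relationship with earlier work}

Both theorems are modelled on results of Arkhipov--Bezrukavnikov--Ginzburg
\cite{ABG} for quantum groups. To our knowledge, the only earlier proof covering
all $I$ is that of \cite{AR}. There, formality is proved for Frobenius kernels,
then made equivariant, then compared for different parabolic subgroups, through
chains of derived categories of dg-modules. The induction theorem is obtained by
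matching the counits of several adjunctions and by developing parabolic exotic
sheaves. None of these steps is needed here. Apart from standard homological
algebra, our proofs of Theorems~\ref{thm:formality} and~\ref{thm:induction} use
only textbook results from \cite{Ja}, mainly those listed in \S\ref{ss:facts}.

Several ingredients are borrowed. From \cite{AR} we take the dg-algebra $\sA$ of
\S\ref{ss:C} and the idea of tensoring with the Steinberg module of $G$. The
comparisons with translation functors in Lemma~\ref{lem:T} and in Step~2 of
\S\ref{ss:end} also appear there, and go back to \cite[II.7]{Ja}. The morphism
$\beta$ of Section~\ref{sec:compat} is an explicit counterpart of the morphism
of the same name in \cite{AR}. Lemma~\ref{lem:weights} is the estimate behind
the computation of the cohomology of Frobenius kernels in \cite{AJ,FP}, and the
Koszul differential is that of \cite{BGG}.

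Comparing dimensions by wall crossing is the first step of the proof in
\cite{ABG}, where it is done for pairs of one-dimensional modules.
Hodge--Karuppuchamy--Scott \cite{HKS} completed that proof and adapted it to $G$,
for $I=\varnothing$. It uses a strengthening of Rickard's theorem on
wall-crossing equivalences \cite{Ri}, followed by further steps showing that the
natural maps are bijective. We replace these by Proposition~\ref{prop:walk} and
Lemma~\ref{lem:dim} respectively. The latter is a variant of the familiar
observation that an extension splits if its middle term is isomorphic to the sum
of its ends \cite{Mi}.

Bezrukavnikov--Riche \cite{BR} have since proved the ungraded
Finkelberg--Mirkovi\'c conjecture, under a slightly stronger bound on $\ell$, by
means of localization theory. We do not use that theory.

\subsection{Contents}

Part~\ref{pt:1} collects preliminaries. Part~\ref{pt:2} proves
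Theorem~\ref{thm:formality}. Part~\ref{pt:3} proves Theorem~\ref{thm:induction}
and gives the application.

\part{Preliminary results}\label{pt:1}

\textbf{Overview.} Section~\ref{sec:groups} recalls what we need about
representations and proves a vanishing lemma. Section~\ref{sec:sym} explains how
to reduce statements about $\cC_I$ to the zero section.

\section{Reductive groups and Steinberg modules}\label{sec:groups}

\subsection{Notation}

For an algebraic group $H$, let $H_1$ be its Frobenius kernel and $\Rep(H)$ its
category of finite-dimensional modules. We identify $\Db\Rep(H)$ with the
category of complexes of rational $H$-modules with finite-dimensional total
cohomology, and write $\Hom_H$ for morphisms in it. Restriction functors are
omitted, and $X(\nu)$ means $X\otimes\bk(\nu)$. The word ``generate'' refers to
triangulated categories. We put $\fn=\fn_\varnothing$, $\cD=\cD_\varnothing$ and
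$\Gamma=\Gamma_\varnothing$. Thus $\cD$ is generated by the $\bk(\ell\lambda)$,
$\lambda\in\bX$.

Let $\Phi\supset\Phi^+$ be the roots and the positive roots, and let $\Phi_I$,
$\Phi_I^+$, $W_I$ be the corresponding objects for the Levi factor of $P_I$. The
simple, Weyl and dual Weyl $G$-modules are $\irr(\lambda)$, $\weyl(\lambda)$ and
$\coweyl(\lambda)$. Alcoves, walls, regularity and the stabilizers $\Stab(\nu)$
refer to the $\bullet$-action of $W\ltimes\Z\Phi$. Since $\ell>h$, the weight
$0$ is regular, $-\vs_I$ lies in the closure of its alcove, and
$\Stab(-\vs_I)=W_I$. Moreover $\bX/\Z\Phi$ has no $\ell$-torsion. So two weights
that are congruent modulo $\Z\Phi$ and conjugate under $\Waff$ are conjugate
under $W\ltimes\Z\Phi$.

By the linkage principle, $\Rep(G)$ is a direct sum of subcategories
$\Rep_{[\nu]}$ indexed by the orbits $\Waff\bullet\nu$. Let $\pr_\nu$ be the
projection to $\Rep_{[\nu]}$. If $\nu,\mu$ lie in the closure of one alcove and
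$\xi$ is the dominant $W$-conjugate of $\mu-\nu$, we have the translation functor
\[
T_\nu^\mu=\pr_\mu\bigl(\irr(\xi)\otimes-\bigr):\Rep_{[\nu]}\to\Rep_{[\mu]} .
\]
It is left and right adjoint to $T_\mu^\nu$. It is a direct sum, indexed by
$\bX/\Z\Phi$, of the functors of \cite[II.7.6]{Ja}. By definition
$T_J^I=T_{-\vs_J}^{-\vs_I}$.

\subsection{Reminder on representations}\label{ss:facts}

We use freely the basic properties of derived induction between parabolic
subgroups: adjunction, transitivity, the tensor identity, finiteness and
boundedness of cohomology, and Kempf's vanishing theorem. We also use that all
$\Hom$-spaces in $\Db\Rep(P_I)$ are finite-dimensional. See
\cite[I.4, I.5, II.4]{Ja}. In addition we need the following facts.

\begin{enumerate}
\item[(J1)] \cite[II.3.18]{Ja} The module $\St_I$ is simple, of dimension
$\ell^{|\Phi_I^+|}$, and its restriction to $P_{I,1}$ is
$\Ind_{B_1}^{P_{I,1}}\bk((\ell-1)\vs_I)$. The module $\St_S$ is freely generated
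by a highest weight vector over the restricted enveloping algebra $\su(\fn)$.
\item[(J2)] \cite[II.3.19]{Ja} For all $\lambda\in\bX$ and all $i$,
\[
R^i\Ind_B^{P_I}\bk(\ell\lambda+(\ell-1)\vs_I)\cong
\St_I\otimes\bigl(R^i\Ind_{\dot B}^{\dot P_I}\bk(\lambda)\bigr)^{[1]}.
\]
\item[(J3)] \cite[II.6.13--16]{Ja} Let $\nu\in\bX$, and let $w\in W$ make
$w(\nu+\rho)$ dominant. Every composition factor $\irr(\eta)$ of
$H^\bullet(\Gamma\bk(\nu))$ satisfies $\eta\uparrow w\bullet\nu$. In particular
$\eta\in\Waff\bullet\nu$, and $w\bullet\nu-\eta$ is a sum of positive roots. If
$w\bullet\nu$ is dominant, then $\irr(w\bullet\nu)$ occurs exactly once, in
degree equal to the length of $w$. The same holds for Levi factors.
\item[(J4)] \cite[II.7.7]{Ja} Let $\nu,\mu,\xi$ be as above. The weights $\eta$
of $\coweyl(\xi)$ with $\nu+\eta\in\Waff\bullet\mu$ are the $w\bullet\mu-\nu$
with $w\in\Stab(\nu)$. They lie in $W\xi$, so they have multiplicity one in both
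$\coweyl(\xi)$ and $\irr(\xi)$.
\item[(J5)] \cite[II.7.9, II.6.3]{Ja} If $\nu,\mu$ lie in the same alcove, then
$T_\nu^\mu$ is an equivalence. Every wall of an alcove contains a weight that
lies on no other reflection hyperplane.
\end{enumerate}
By (J3) and the tensor identity, $\pr_\nu$ commutes with $-\otimes V^{[1]}$ for
$V\in\Rep(\dot G)$.

\begin{lem}\label{lem:gen}
The objects $R\Ind_B^{P_I}\bk(\ell\lambda-\vs_I)$, $\lambda\in\bX$, generate
$\cD_I$. Moreover:
\begin{enumerate}
\item $a_{J,I}$ sends $\cD_J$ to $\cD_I$, and its image generates $\cD_I$;
\item if $U\in\Rep(P_I)$ has no weight $\eta$ with
$\eta-\vs_I\in\Waff\bullet\mu$, then $\pr_\mu\Gamma_I(Y\otimes U)=0$ for all
$Y\in\cD_I$;
\item $\Gamma_I$ sends $\cD_I$ to $\Db\Rep_I(G)$, and its image generates that
category.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim follows from (J2), because the dual Weyl modules of the Levi
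factor generate $\Db\Rep(\dot P_I)$. The functor $a_{J,I}$ takes the generator
indexed by $\lambda$ to the generator indexed by $\lambda$, which gives (1). For
this generator $Y$ we have $\Gamma_I(Y\otimes U)=\Gamma(U(\ell\lambda-\vs_I))$.
So (J3) gives (2) and the first half of (3). Finally, every dominant weight in
$\Waff\bullet(-\vs_I)$ has the form $w\bullet(\ell\lambda-\vs_I)$ with $w\in W$.
By (J3) and induction on the highest weight, the objects
$\Gamma\bk(\ell\lambda-\vs_I)$ generate all simple objects of $\Rep_I(G)$.
\end{proof}

\subsection{A vanishing lemma}

\begin{lem}\label{lem:weights}
A nonempty sum $\sigma$ of distinct positive roots does not lie in $\ell\bX$.
\end{lem}

\begin{proof}
Each $W$-conjugate of $\rho-\sigma$ has the form
$\frac12\sum_{\alpha\in\Phi^+}\pm\alpha$, so it is $\rho$ minus a sum of positive
roots. Conjugating a coroot $\alpha^\vee$ to a dominant one, we get
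$\la\rho-\sigma,\alpha^\vee\ra\le h-1$. Applied to $\pm\alpha$ with $\alpha$
simple, this gives $|\la\sigma,\alpha^\vee\ra|\le h<\ell$. If $\sigma\in\ell\bX$,
all these pairings vanish, so $\sigma=0$. This is absurd.
\end{proof}

Consider the $P_I$-module
\[
E_I=\St_S\bigl((\ell-1)(\vs_I-\vs_S)\bigr).
\]
Restriction of functions from $G$ to $P_I$ gives a surjection
$\epsilon:E_I\to\St_I$. By (J1), $E_I$ is free over $\su(\fn_I)$ of rank
$\dim\St_I$. Hence $\epsilon$ identifies $\St_I$ with $E_I/\fn_IE_I$.

\begin{lem}\label{lem:van}
Let $V,V'\in\Rep(\dot P_I)$.
\begin{enumerate}
\item If $U\in\Rep(P_I)$ has no weight in $\ell\bX$, then
$\Hom_{P_I}(U\otimes E_I\otimes V^{[1]},Y)=0$ for all $Y\in\cD_I$. This applies
to any subquotient $U$ of $\bigwedge^i\fn_I$ with $i>0$.
\item For all $n$, the map $f\mapsto\epsilon\otimes f^{[1]}$ is an isomorphism
\[
\Ext^n_{\dot P_I}(V,V')\simto
\Ext^n_{P_I}\bigl(E_I\otimes V^{[1]},\St_I\otimes(V')^{[1]}\bigr).
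\]
\end{enumerate}
\end{lem}

\begin{proof}
For any $U\in\Rep(P_I)$, the two assertions of (J1) give
\[
\Ext^\bullet_{P_{I,1}}(U\otimes E_I,\St_I)
=\Ext^\bullet_{B_1}\bigl(U\otimes E_I,\bk((\ell-1)\vs_I)\bigr)
=\Hom_{T_1}(U,\bk).
\]
This vanishes if $U$ has no weight in $\ell\bX$. For $U=\bk$ it is the trivial
$\dot P_I$-module $\bk\epsilon$, in degree $0$. Both claims now follow from the
Lyndon--Hochschild--Serre spectral sequence for $P_{I,1}\subset P_I$. The last
sentence of (1) is Lemma~\ref{lem:weights}.
\end{proof}

\section{Modules over symmetric algebras}\label{sec:sym}

\subsection{Notation}\label{ss:sym}

Let $\bS_I=\Sym(\fnt_I^*)$, with $\fnt_I^*$ in internal degree $2$, and let
$d_I=\dim\fn_I$. Restriction to the fiber $\fnt_I\subset\tcN_I$ identifies
$\cC_I$ with the bounded derived category of finitely generated graded
$\dot P_I$-equivariant $\bS_I$-modules. The functor $\la1\ra$ raises internal
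degrees by one. We put $\{1\}=\la1\ra[1]$. We regard $V\in\Rep(\dot P_I)$ as an
$\bS_I$-module in internal degree $0$, killed by $\fnt_I^*$.

The free modules $\bS_I\otimes V\la m\ra$ generate $\cC_I$. Indeed, every module
is a quotient of a sum of these. By the syzygy theorem it therefore has a finite
resolution by equivariant modules that are free over $\bS_I$, and such a module
is filtered by the degrees of its generators. If $N$ is a bounded complex of free
modules, then
\begin{equation}\label{eqn:hom}
\Hom_{\cC_I}(N,M[n])=H^n\bigl(\dot P_I\times\Gm,\Hom^\bullet_{\bS_I}(N,M)\bigr).
\end{equation}

Let $\omega_I=\bS_I\otimes\det(\fnt_I^*)\la2d_I\ra[d_I]$. This is the last term
of the Koszul resolution of $\bk$, and projection onto it defines
$\tau:\bk\to\omega_I$. The other terms of the resolution, with their shifts, are
\begin{equation}\label{eqn:terms}
\textstyle\omega_I\otimes\bigwedge^j\fnt_I\la-2j\ra[-j],\qquad 1\le j\le d_I.
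\end{equation}
The cohomology of $R\Hom_{\bS_I}(\bk,\omega_I)$ is $\bk\tau$. So
\eqref{eqn:hom} gives
\begin{equation}\label{eqn:dual}
\Hom_{\cC_I}(V\la k\ra,\omega_I\otimes V'[n])=
\begin{cases}\tau\otimes\Ext^n_{\dot P_I}(V,V')&\text{if }k=0,\\
0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Reduction to the zero section}

Call a contravariant cohomological functor $H$ on $\cC_I$ \emph{bounded} if
there is an integer $c$ such that $H(\bS_I\otimes V\la m\ra[n])=0$ for all $V$
whenever $n-m>c$.

\begin{lem}\label{lem:zero}
Let $\phi:H\to H'$ be a morphism of bounded cohomological functors. If $\phi$ is
an isomorphism on all the objects $V\la m\ra[n]$, then it is an isomorphism.
\end{lem}

\begin{proof}
By the five lemma, $\phi$ is an isomorphism on all complexes with
finite-dimensional cohomology. It also suffices to prove the lemma for
$N=\bS_I\otimes V\la m\ra[n]$. Consider the truncated Koszul complex
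\[
Q=\Bigl(\bS_I\otimes\fnt_I\la-2\ra\to
\bS_I\otimes{\textstyle\bigwedge^2}\fnt_I\la-4\ra\to\cdots\Bigr),
\]
starting in degree $0$. The Koszul differential $\bS_I\to Q$ is a
quasi-isomorphism away from the origin of $\fnt_I$, and so are its tensor powers.
Thus in the triangle
\[
N_r\to N\to N\otimes_{\bS_I}Q^{\otimes r}\xrightarrow{[1]}
\]
the object $N_r$ has finite-dimensional cohomology. The third object is an
iterated extension of objects $\bS_I\otimes V'\la m'\ra[n']$ with
$n'-m'\ge n-m+2r$. For large $r$, boundedness gives $H(N)\simto H(N_r)$ and
$H'(N)\simto H'(N_r)$.
\end{proof}

\part{The formality theorem}\label{pt:2}

\textbf{Overview.} Section~\ref{sec:K} constructs the functor and shows that it
is degrading. Section~\ref{sec:compat} compares the functors for $J\subset I$.

\section{Construction of the functor}\label{sec:K}

\subsection{An exterior algebra action}\label{ss:C}

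Let $\Lambda_I=\bigwedge\fnt_I$, with $\fnt_I$ in degree $-1$ and with zero
differential. The group $P_I$ acts on it through $\dot P_I$. We write
$\CE(\fn_I,E)=\bigwedge\fn_I\otimes E$ for the Chevalley--Eilenberg chain
complex, placed in nonpositive degrees. If $J\subset I$ and
$\gamma=\vs_I-\vs_J$, then $\fn_I\subset\fn_J$ and $E_I=E_J((\ell-1)\gamma)$ as
$P_J$-modules.

\begin{prop}\label{prop:C}
There are bounded $P_I$-equivariant $\Lambda_I$-dg-modules $C_I$, and
quasi-isomorphisms of complexes of $P_I$-modules $\CE(\fn_I,E_I)\to C_I$, with
the following properties.
\begin{enumerate}
\item We have $H^0(C_I)=\St_I$, and the action map
$\Lambda_I\otimes\St_I\to H^\bullet(C_I)$ is an isomorphism.
\item For $J\subset I$, there is a $P_J$-equivariant $\Lambda_I$-linear chain map
$j:C_I\to C_J((\ell-1)\gamma)$ compatible with the inclusion
$\CE(\fn_I,E_I)\subset\CE(\fn_J,E_I)$.
\end{enumerate}
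\end{prop}

\begin{proof}
We omit the index $I$ on $\Lambda$ and $E$. The enveloping algebra $\mathcal U$
of $\fn_I$ is free over its central subalgebra $\Sym(\fnt_I)$, generated by the
elements $x^\ell-x^{[\ell]}$. Let $\sA=\Lambda\otimes\mathcal U$ be the Koszul
complex of these elements. It is a $P_I$-equivariant dg-algebra, and
$\sA\to\su(\fn_I)$ is a quasi-isomorphism. In particular $E$ is an $\sA$-module.
The augmentation of $\mathcal U$ gives a morphism $\sA\to\Lambda$. Consider the
two-sided bar complex
\[
\mathrm{Bar}(\Lambda,\sA,E)=\bigoplus_{n\ge0}\Lambda\otimes\sA[1]^{\otimes n}\otimes E,
\]
which computes $\Lambda\otimes^L_\sA E$. It is a $P_I$-equivariant
$\Lambda$-dg-module.

Choose a subspace $E'\subset E$ with $\su(\fn_I)\otimes E'\simto E$. Then
$\sA\otimes E'\to E$ is a quasi-isomorphism. So the cohomology of the bar complex
is $\Lambda\otimes E'$, a free $\Lambda$-module on its degree-$0$ part.

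Next, $\sA$ is a bounded complex of free $\mathcal U$-modules and
$\bk\otimes_{\mathcal U}\sA=\Lambda$. Hence
$\bk\otimes^L_{\mathcal U}E\simto\Lambda\otimes^L_\sA E$. In other words, the
second map in
\[
\CE(\fn_I,E)\to\mathrm{Bar}(\bk,\mathcal U,E)\to\mathrm{Bar}(\Lambda,\sA,E)
\]
is a quasi-isomorphism. The first map is antisymmetrization, which is a
quasi-isomorphism in any characteristic \cite[XIII.7]{CE}. In particular
$H^0=E/\fn_IE=\St_I$.

Define $C_I=\tau_{\ge-|\Phi^+|}\mathrm{Bar}(\Lambda,\sA,E)$. Since $\Lambda$ lives
in nonpositive degrees, this is a quotient dg-module, and it has the same
cohomology. The whole construction is functorial in the restricted Lie algebra
and the module, which gives (2).
\end{proof}

\subsection{The functor $K_I$}

Let $(\xi_r)$ and $(x_r)$ be dual bases of $\fnt_I$ and $\fnt_I^*$. For a graded
equivariant $\bS_I$-module $M$, put
\[
K_I(M)=\Bigl(M^{[1]}\otimes C_I,\ 1\otimes d+\sum_r x_r\otimes\xi_r\Bigr),
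\]
with $M_m\otimes C_I^n$ in degree $m+n$. The differential is $P_I$-equivariant.
Its square is zero because the $x_r$ commute, while $\xi_r^2=0$ and the $\xi_r$
anticommute with each other and with $d$. The functor $K_I$ is exact. Taking
total complexes, we obtain a triangulated functor from $\cC_I$ to the derived
category of rational $P_I$-modules.

The complexes $K_I(M\{1\})$ and $K_I(M)$ differ only by the sign of the
differential. Multiplication by $(-1)^n$ in degree $n$ therefore gives
$K_I\circ\{1\}\cong K_I$. Clearly
\begin{equation}\label{eqn:lin}
K_I(M\otimes V)=K_I(M)\otimes V^{[1]}\qquad\text{for }V\in\Rep(\dot P_I).
\end{equation}

\begin{lem}\label{lem:K}
We have $K_I(\omega_I)\cong\St_I$, in such a way that
$K_I(\tau):C_I\to\St_I$ is the projection to $H^0(C_I)$.
\end{lem}

\begin{proof}
Filter $K_I(\bS_I)$ by the internal degree of $\bS_I$. This filtration is finite
in each cohomological degree. By Proposition~\ref{prop:C}(1), the associated
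spectral sequence starts with the Koszul complex
$\bS_I^{[1]}\otimes\Lambda_I\otimes\St_I$, whose cohomology is
$\det(\fnt_I)^{[1]}\otimes\St_I$ in degree $-d_I$. Thus
$K_I(\omega_I)\cong\St_I$. It follows that $K_I$ sends the $j$-th object of
\eqref{eqn:terms} to a module in degree $-j<0$. So $K_I(\tau)$ is an isomorphism
on $H^0$.
\end{proof}

By this lemma and \eqref{eqn:lin}, $K_I$ takes values in $\cD_I$ and its image
generates $\cD_I$. Moreover
\begin{equation}\label{eqn:degree}
K_I(\bS_I\otimes V\la m\ra[n])\ \text{has cohomology only in degree }m-n-d_I.
\end{equation}

\begin{prop}\label{prop:degr}
The functor $K_I:\cC_I\to\cD_I$ is degrading for $\{1\}$.
\end{prop}

\begin{proof}
We must show that \eqref{eqn:degr} is bijective. By the five lemma we may take
$M=\omega_I\otimes V'$. As functors of $N$, the two sides are bounded, by
\eqref{eqn:hom} and \eqref{eqn:degree}. By Lemma~\ref{lem:zero} and invariance
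under $\{1\}$, we may take $N=V[-n]$. By \eqref{eqn:dual}, our map is then
\[
\Ext^n_{\dot P_I}(V,V')\to
\Hom_{P_I}\bigl(\CE(\fn_I,E_I)\otimes V^{[1]},\St_I\otimes(V')^{[1]}[n]\bigr),
\quad f\mapsto K_I(\tau)\otimes f^{[1]}.
\]
By Lemma~\ref{lem:van}(1), restriction to the subcomplex
$E_I\subset\CE(\fn_I,E_I)$ is an isomorphism on the right-hand side. After this
restriction the map becomes $f\mapsto\epsilon\otimes f^{[1]}$, which is bijective
by Lemma~\ref{lem:van}(2).
\end{proof}

\section{Compatibility with induction}\label{sec:compat}

\subsection{The morphism $\beta$}

Fix $J\subset I$ and put $\gamma=\vs_I-\vs_J$. Let $\iota:\cC_I\to\cC_J$ send $N$
to $N(\gamma)$, regarded as a $\dot P_J$-equivariant module over $\bS_J$ through
$\bS_J\to\bS_I$. On such a module, the operator $\sum x_r\otimes\xi_r$ for $J$
reduces to the one for $I$. So $1\otimes j$ is a natural chain map
\[
\beta_N:K_I(N)(\gamma)=N^{[1]}\otimes C_I(\gamma)\longrightarrow
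N^{[1]}\otimes C_J(\ell\gamma)=K_J(\iota N).
\]
It is compatible with the isomorphisms $K\circ\{1\}\cong K$. For
$V\in\Rep(\dot P_I)$, Proposition~\ref{prop:C}(2) gives
\begin{equation}\label{eqn:cone}
\mathrm{cone}(\beta_V)\cong
\bigl(\CE(\fn_J,E_I)/\CE(\fn_I,E_I)\bigr)\otimes V^{[1]}(\gamma).
\end{equation}

\begin{lem}\label{lem:beta}
For $N\in\cC_I$ and $Y\in\cD_J$, composition with $\beta_N$ is a bijection
\[
\Hom_{P_J}(K_J(\iota N),Y)\simto\Hom_{P_J}(K_I(N)(\gamma),Y).
\]
\end{lem}

\begin{proof}
For $N=\bS_I\otimes V\la m\ra[n]$, the source and the target of $\beta_N$ are
fixed bounded complexes tensored with $V^{[1]}[n-m]$. So both sides are bounded
functors of $N$, and Lemma~\ref{lem:zero} lets us take $N=V$. Since
$E_I(\gamma)=E_J(\ell\gamma)$, the terms of \eqref{eqn:cone} are the modules
\[
\textstyle\bigl(\bigwedge^i\fn_J/\bigwedge^i\fn_I\bigr)\otimes E_J\otimes
(V(\gamma))^{[1]},\qquad i>0 .
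\]
By Lemma~\ref{lem:van}(1), they have no nonzero morphisms to $\cD_J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formality}}

Define
\[
F_I(M)=K_I(M\otimes_{\bS_I}\omega_I),
\]
so that $F_I(\bS_I\otimes V)=\St_I\otimes V^{[1]}$. Tensoring with $\omega_I$ is
an autoequivalence. In view of Proposition~\ref{prop:degr} and \eqref{eqn:lin},
only the last assertion of the theorem remains.

The functor $\iota$ has the right adjoint
$\iota^!M=R\Ind_{\dot P_J}^{\dot P_I}R\Hom_{\bS_J}(\bS_I,M(-\gamma))$. The Koszul
resolution of $\bS_I$ gives
\[
R\Hom_{\bS_J}(\bS_I,M\otimes_{\bS_J}\omega_J)\cong
(\bS_I\otimes^L_{\bS_J}M)\otimes_{\bS_I}\omega_I .
\]
Hence $\iota^!(M\otimes\omega_J)\cong\Pi_{J,I}(M)\otimes\omega_I$, and it suffices
to prove that $K_I\iota^!\cong a_{J,I}K_J$.

Let $\theta_M:K_I\iota^!M\to a_{J,I}K_JM$ be the natural morphism adjoint to
\[
K_I(\iota^!M)(\gamma)\xrightarrow{\beta}K_J(\iota\iota^!M)\to K_JM .
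\]
For $N\in\cC_I$, adjunction, Proposition~\ref{prop:degr} for $J$, and
Lemma~\ref{lem:beta} give bijections
\begin{multline*}
\bigoplus_k\Hom(N\{k\},\iota^!M)=\bigoplus_k\Hom(\iota N\{k\},M)
\simto\Hom_{P_J}(K_J\iota N,K_JM)\\
\simto\Hom_{P_J}(K_I(N)(\gamma),K_JM)=\Hom_{P_I}(K_IN,a_{J,I}K_JM).
\end{multline*}
By naturality of $\beta$, their composition is $f\mapsto\theta_M\circ K_I(f)$. By
Proposition~\ref{prop:degr} for $I$, it follows that $\Hom(K_IN,\theta_M)$ is
bijective for all $N$. The objects $K_IN$ generate $\cD_I$, and the cone of
$\theta_M$ lies in $\cD_I$ by Lemma~\ref{lem:gen}(1). So this cone is zero. \qed

\part{The induction theorem}\label{pt:3}

\textbf{Overview.} Section~\ref{sec:walls} studies translation functors and
proves the invariance of dimensions under wall crossing.
Section~\ref{sec:ind} proves Theorem~\ref{thm:induction}. The case
$I=\varnothing$ is independent of Part~\ref{pt:2}. Section~\ref{sec:fm} contains
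the application to the affine Grassmannian.

\section{Translation functors}\label{sec:walls}

\subsection{Translation and induction}

\begin{lem}\label{lem:T}
For $J\subset I$ we have $\Gamma_I\circ a_{J,I}\cong T_J^I\circ\Gamma_J$ on
$\cD_J$.
\end{lem}

\begin{proof}
Let $\gamma=\vs_I-\vs_J$, and let $U$ be the cokernel of the embedding of
$P_J$-modules $\bk(-\gamma)\to\irr(\gamma)^*$. For $Y\in\cD_J$, this embedding
induces
\[
\Gamma_Ia_{J,I}Y=\pr_{-\vs_I}\Gamma_J(Y(-\gamma))\to
\pr_{-\vs_I}\Gamma_J(Y\otimes\irr(\gamma)^*)=T_J^I\Gamma_JY .
\]
The cone is $\pr_{-\vs_I}\Gamma_J(Y\otimes U)$. Since $W_J$ fixes $-\vs_I$, it
vanishes by (J4) and Lemma~\ref{lem:gen}(2).
\end{proof}

For $\nu\in\bX$ and $X\in\cD$, put
\[
\Gamma^\nu X=\Gamma(X(\nu))\in\Db\Rep_{[\nu]} .
\]
With the notation of (J4), we have
$T_\nu^\mu\Gamma^\nu X=\pr_\mu\Gamma(X(\nu)\otimes\irr(\xi))$. Choose a
$B$-stable filtration of $\irr(\xi)$ with one-dimensional subquotients, in which
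lower weights come first. A subquotient of weight $\eta$ contributes
$\pr_\mu\Gamma^{\nu+\eta}X$. This vanishes unless $\eta$ is one of the weights in
(J4). We deduce an isomorphism of functors
\begin{equation}\label{eqn:onto}
T_\nu^\mu\Gamma^\nu\cong\Gamma^\mu\qquad\text{if $\nu$ is regular.}
\end{equation}

Now take two adjacent alcoves, and a weight $\mu$ on their common wall and on no
other reflection hyperplane. Take weights $\nu_-,\nu_+$, one in each alcove,
exchanged by the reflection in the wall, with $\nu_+-\nu_-$ a positive multiple
of a positive root. The functors $t=T_{\nu_\pm}^\mu$ and $t'=T_\mu^{\nu_\pm}$ do
not depend on the sign. Write $\Gamma^\pm=\Gamma^{\nu_\pm}$. For $t'\Gamma^\mu$,
exactly two subquotients contribute, so we have a functorial distinguished
triangle
\begin{equation}\label{eqn:tri}
\Gamma^-X\xrightarrow{i_X}t'\Gamma^\mu X\xrightarrow{q_X}\Gamma^+X\xrightarrow{[1]}.
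\end{equation}

\begin{lem}\label{lem:adj}
For all $X\in\cD$, the morphisms $t\Gamma^-X\to\Gamma^\mu X$ and
$\Gamma^\mu X\to t\Gamma^+X$ adjoint to $i_X$ and $q_X$ are isomorphisms.
\end{lem}

\begin{proof}
The objects $X$ with this property form a triangulated subcategory. It is stable
under $-\otimes V^{[1]}$ for $V\in\Rep(\dot G)$, because the tensor identity, the
projections $\pr_\nu$ and the adjunctions all commute with this operation.

Suppose $X=\bk(\ell\lambda)$, with $\nu_\pm+\ell\lambda$ and $\mu+\ell\lambda$
dominant. By Kempf's theorem, \eqref{eqn:tri} is a short exact sequence of
nonzero modules, so $i_X$ and $q_X$ are nonzero. By \eqref{eqn:onto}, their
adjoints are nonzero maps between modules isomorphic to
$\coweyl(\mu+\ell\lambda)$. This module has only scalar endomorphisms, so they
are isomorphisms.

For any $\lambda$, we have thus treated $\lambda+n\vs_S$ for $n\gg0$. Let $V$ be
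a $\dot G$-module with a $\dot B$-stable line of weight $-\vs_S$. Exterior
multiplication by this line gives a finite exact sequence of $\dot B$-modules
\[
\textstyle 0\to\bk(\lambda)\to V(\lambda+\vs_S)\to
(\bigwedge^2V)(\lambda+2\vs_S)\to\cdots .
\]
So the claim for $\lambda$ follows from the claim for all $\lambda+n\vs_S$ with
$n>0$. By descending induction it holds for all $\lambda$, and hence on $\cD$.
\end{proof}

\subsection{Crossing a wall}

\begin{prop}\label{prop:walk}
For $X,X'\in\cD$, the number $\dim\Hom_G(\Gamma^\nu X,\Gamma^\nu X')$ is the same
for all regular weights $\nu$.
\end{prop}

\begin{proof}
By \eqref{eqn:onto} and (J5), it depends only on the alcove of $\nu$, and it
suffices to compare $\nu_-$ and $\nu_+$ as above. Consider the maps
\[
c^n:\Hom(\Gamma^\mu X,\Gamma^\mu X'[n])\to\Hom(\Gamma^-X,\Gamma^+X'[n]),\qquad
f\mapsto q_{X'}[n]\circ t'(f)\circ i_X .
\]
By Lemma~\ref{lem:adj} and adjunction, the maps $f\mapsto t'(f)\circ i_X$ and
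$f\mapsto q_{X'}[n]\circ t'(f)$ identify the source of $c^n$ with
\[
\Hom(\Gamma^-X,t'\Gamma^\mu X'[n])\qquad\text{and}\qquad
\Hom(t'\Gamma^\mu X,\Gamma^+X'[n])
\]
respectively. Apply $\Hom(\Gamma^-X,-)$ to the triangle \eqref{eqn:tri} for $X'$,
and apply $\Hom(-,\Gamma^+X')$ to the triangle for $X$. For each sign we obtain
an exact sequence
\[
0\to\coker(c^{n-1})\to\Hom(\Gamma^\pm X,\Gamma^\pm X'[n])\to\ker(c^n)\to0 .
\]
The outer terms do not depend on the sign.
\end{proof}

\section{Proof of the induction theorem}\label{sec:ind}

\subsection{The case of the Borel subgroup}

\begin{lem}\label{lem:dim}
Let $\varphi$ be a $\bk$-linear triangulated functor between categories with
finite-dimensional $\Hom$-spaces. Let $X$ be an object such that
$\dim\Hom(X,X')=\dim\Hom(\varphi X,\varphi X')$ for every $X'$. Then
$\varphi:\Hom(X,X')\to\Hom(\varphi X,\varphi X')$ is bijective for every $X'$.
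\end{lem}

\begin{proof}
It suffices to prove injectivity. Let $f:X\to X'$ satisfy $\varphi(f)=0$, and let
$Z$ be its cone. Then $\varphi Z\cong\varphi X'\oplus\varphi X[1]$, so the
hypothesis gives
\[
\dim\Hom(X,Z)=\dim\Hom(X,X')+\dim\Hom(X,X[1]).
\]
Therefore the first map in the exact sequence
$\Hom(X,X')\to\Hom(X,Z)\to\Hom(X,X[1])$ is injective. It kills $f$, so $f=0$.
\end{proof}

Call $X\in\Db\Rep(B)$ \emph{good} if
$\Gamma:\Hom_B(X,X')\to\Hom_G(\Gamma X,\Gamma X')$ is bijective for all
$X'\in\cD$. Good objects form a triangulated subcategory.

\begin{prop}\label{prop:borel}
Every object of $\cD$ is good.
\end{prop}

\begin{proof}
It suffices to treat $X=\bk(\ell\lambda)$. The weights $0$ and $-\ell\lambda$ are
regular, and $\Gamma^{-\ell\lambda}X=\Gamma\bk=\bk$. By
Proposition~\ref{prop:walk} and adjunction, for all $X'\in\cD$ we have
\[
\dim\Hom_G(\Gamma X,\Gamma X')=\dim\Hom_G\bigl(\bk,\Gamma(X'(-\ell\lambda))\bigr)
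=\dim\Hom_B(X,X').
\]
Now apply Lemma~\ref{lem:dim}.
\end{proof}

\subsection{More good objects}

\begin{prop}\label{prop:good}
For $Y\in\cD_I$, the object $Y(\vs_I)\in\Db\Rep(B)$ is good.
\end{prop}

\begin{proof}
We may take $Y=K_I(N)$. The two $\Hom$-spaces in the definition of ``good'' are
bounded functors of $N$, by \eqref{eqn:degree} and because $\Gamma$ has finite
cohomological dimension. By Lemma~\ref{lem:zero} we may take $Y=K_I(V)$ with
$V\in\Rep(\dot P_I)$. Apply Section~\ref{sec:compat} with $J=\varnothing$, and
form the triangle
\[
Y(\vs_I)\xrightarrow{\beta_V}K_\varnothing(\iota V)\to Z\xrightarrow{[1]}.
\]
The middle term is good by Proposition~\ref{prop:borel}, and $Z$ has no nonzero
morphisms to $\cD$ by Lemma~\ref{lem:beta}. It is therefore enough to show that
$\pr_0\Gamma Z=0$.

Filter $\CE(\fn,E_I)$ by the number of exterior factors outside the ideal
$\fn_I$. The subquotients are the complexes of $B$-modules
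$\bigwedge^i(\fn/\fn_I)\otimes\CE(\fn_I,E_I)[i]$. So by \eqref{eqn:cone}, $Z$ is
an iterated extension of shifts of objects $Y(\vs_I-\sigma)$, where $\sigma$ is a
nonempty sum of distinct roots in $\Phi_I^+$. We have
\[
\Gamma\bigl(Y(\vs_I-\sigma)\bigr)=
\Gamma_I\bigl(Y\otimes R\Ind_B^{P_I}\bk(\vs_I-\sigma)\bigr).
\]
By Lemma~\ref{lem:gen}(2), it remains to show that $\eta-\vs_I$ is not regular
for any weight $\eta$ of a module $R^i\Ind_B^{P_I}\bk(\vs_I-\sigma)$. Since
$\rho-\vs_I$ is $W_I$-invariant, it is enough to show that $\eta$ is orthogonal
to a coroot of $\Phi_I$. For this we may assume that $\eta$ is dominant for
$\Phi_I^+$.

Let $\preceq$ be the order defined by $\Phi_I^+$. The difference between $\vs_I$
and the half sum of $\Phi_I^+$ is $W_I$-invariant. As in the proof of
Lemma~\ref{lem:weights}, this gives $w(\vs_I-\sigma)\preceq\vs_I$ for $w\in W_I$.
Hence $w\bullet(\vs_I-\sigma)\prec\vs_I$: the inequality is strict because
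$\sigma\ne0$ if $w=1$, and because $w\rho\prec\rho$ otherwise. By (J3) we get
$\eta\prec\vs_I$. So $\eta-\vs_I$ is not dominant for $\Phi_I^+$, which forces
$\la\eta,\alpha^\vee\ra=0$ for some simple root $\alpha\in\Phi_I$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:induction}}\label{ss:end}

The two compatibilities are the tensor identity and Lemma~\ref{lem:T}. By
Lemma~\ref{lem:gen}(3), it remains to prove that $\Gamma_I$ is fully faithful on
$\cD_I$. Let $Y\in\cD_I$, let $\widetilde Y=\Gamma_IY$, and let
$\kappa:\widetilde Y\to Y$ be the counit. We must show that composition with
$\kappa$ is a bijection $\Hom_{P_I}(Y,Y')\to\Hom_{P_I}(\widetilde Y,Y')$ for
$Y'\in\cD_I$. By Lemma~\ref{lem:gen}(1) we may take $Y'=a_{\varnothing,I}X$ with
$X\in\cD$. By adjunction, our map is then the left arrow in the commutative square
\[
\xymatrix{
\Hom_B(Y(\vs_I),X)\ar[r]^-{\Gamma}\ar[d]&
\Hom_G\bigl(\Gamma(Y(\vs_I)),\Gamma X\bigr)\ar[d]\\
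\Hom_B(\widetilde Y(\vs_I),X)\ar[r]^-{\Gamma}&
\Hom_G\bigl(\Gamma(\widetilde Y(\vs_I)),\Gamma X\bigr).
}
\]
The top arrow is bijective by Proposition~\ref{prop:good}. We check the other two.

\emph{Step 1: the bottom arrow.} We have
$\Gamma(\widetilde Y(\vs_I))=\widetilde Y\otimes\coweyl(\vs_I)$. The arrow is the
map
\[
\Hom_B(\widetilde Y(\vs_I),X)\to\Hom_B(\widetilde Y\otimes\coweyl(\vs_I),X)
\]
induced by evaluation $\mathrm{ev}:\coweyl(\vs_I)\to\bk(\vs_I)$. Let $\eta$ be a
weight of $\ker(\mathrm{ev})$. By (J4) for $(\nu,\mu)=(0,-\vs_I)$, we have
$-\eta\notin\Waff\bullet(-\vs_I)$. Hence for all $n$,
\[
\Hom_B(\widetilde Y(\eta),X[n])=\Hom_G(\widetilde Y,\Gamma^{-\eta}X[n])=0 .
\]
So the arrow is bijective.

\emph{Step 2: the right arrow.} Let
$r:\coweyl(\vs_I)\to\Ind_B^{P_I}\bk(\vs_I)$ be restriction of functions. The
tensor identity identifies $\Gamma(\kappa(\vs_I))$ with
\[
\Gamma_I(1\otimes r):\Gamma_I\bigl(Y\otimes\coweyl(\vs_I)\bigr)\to
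\Gamma_I\bigl(Y\otimes\Ind_B^{P_I}\bk(\vs_I)\bigr),
\]
since both are adjoint to $\kappa\otimes\mathrm{ev}$. The map $r$ is bijective on
the weight space for $\vs_I$, and hence on those for $W_I\vs_I$. So every weight
$\eta$ of its kernel or cokernel is a weight of $\coweyl(\vs_I)$ outside
$W_I\vs_I$. For $w\in W_I$ we have $w\bullet0+\vs_I=w\vs_I$. Thus (J4) for
$(\nu,\mu)=(-\vs_I,0)$ gives $\eta-\vs_I\notin\Waff\bullet0$. By
Lemma~\ref{lem:gen}(2), $\pr_0\Gamma_I(1\otimes r)$ is an isomorphism. Since
$\Gamma X\in\Db\Rep_{[0]}$, the arrow is bijective. \qed

\section{The graded Finkelberg--Mirkovi\'c conjecture}\label{sec:fm}

\subsection{Reminder on mixed sheaves}

Let $\Gr$ be the affine Grassmannian of the complex group dual to $\dot G$. Let
$D^\mix$ be the mixed derived category of Iwahori-constructible $\bk$-sheaves on
$\Gr$, with Tate twist $\la1\ra$ and heart $\Perv^\mix$. This heart is a graded
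highest weight category, with standard and costandard objects $\cJ_!(\lambda)$
and $\cJ_*(\lambda)$ for $\lambda\in\bX$, and $D^\mix=\Db\Perv^\mix$. The two
halves of the t-structure are generated under extensions by the
$\cJ_!(\lambda)\la m\ra[n]$ with $n\ge0$ and by the $\cJ_*(\lambda)\la m\ra[n]$
with $n\le0$. For all this see \cite[\S3]{AR2}. Let $\mathcal S$ be the geometric
Satake equivalence, from spherical perverse sheaves to $\Rep(\dot G)$.

For $\lambda\in\bX$, let $v_\lambda\in W$ be the shortest element making $\lambda$
dominant, let $\delta_\lambda$ be its length, and put $w_\lambda=v_\lambda t_\lambda$.
The $w_\lambda\bullet0$ are the dominant weights in $\Waff\bullet0$. Call a total
order $<'$ on $\bX$ \emph{admissible} if it has the order type of $\Z_{\ge0}$ and
$\mu<'\lambda$ holds in the following two cases:
\begin{enumerate}
\item[(a)] $\mu$ lies in the convex hull of $W\lambda$, but not in $W\lambda$;
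\item[(b)] $w_\mu<w_\lambda$ in the Bruhat order.
\end{enumerate}

As in \cite{AR}, the geometric input is the equivalence
$\Psi:D^\mix\simto\cC_\varnothing$ of Achar--Rider \cite[Theorem~1.1 and \S8]{ARd}.
(Their hypothesis on $\ell$ holds by \cite{MR2}. For the independence of the
order in (2) below, see also \cite[\S2.5, \S3.1]{MR1}.) It has the following
properties.
\begin{enumerate}
\item We have $\Psi\circ\la1\ra\cong\la1\ra[1]\circ\Psi$, and
$\Psi(\cF\star\cG)\cong\Psi(\cF)\otimes\mathcal S(\cG)$ naturally for spherical
perverse sheaves $\cG$.
\item Fix an admissible order, and let $\cC_{<\lambda}$ be generated by the line
bundles $\cO(\mu)\la m\ra$ with $\mu<'\lambda$. Then $\Psi\cJ_!(\lambda)$ is left
orthogonal and $\Psi\cJ_*(\lambda)$ is right orthogonal to $\cC_{<\lambda}$. Both
are isomorphic to $\cO(\lambda)\la-\delta_\lambda\ra$ in
$\cC_\varnothing/\cC_{<\lambda}$.
\end{enumerate}

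\begin{lem}\label{lem:order}
There is an admissible order such that $\mu<'\lambda$ whenever $\mu\ne\lambda$
and $w_\mu\bullet0\uparrow w_\lambda\bullet0$.
\end{lem}

\begin{proof}
Fix a $W$-invariant Euclidean norm. Order the weights lexicographically by
$(|\lambda|,(\lambda,\rho))$, breaking ties arbitrarily. Then (a) holds. Let
$\Waff$ act on $\bX\otimes\mathbb R$ by $vt_\lambda(x)=v(x+\lambda)$. For small
$\varepsilon>0$, the point $x=\varepsilon\rho$ lies in the fundamental alcove,
and $|w_\lambda(x)|=|\lambda+\varepsilon\rho|$. So in the two remaining cases it
suffices to show that $|w_\mu(x)|<|w_\lambda(x)|$.

In case (b), we pass from $w_\mu(x)$ to $w_\lambda(x)$ by reflections, each of
which moves the point out of the half-space containing the fundamental alcove.
Such a reflection increases the norm unless it lies in $W$, and they do not all
lie in $W$. If $w_\mu\bullet0\uparrow w_\lambda\bullet0$, then
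$w_\lambda(x)-w_\mu(x)$ is a nonzero nonnegative combination of positive roots.
Both points are strictly dominant, and the inequality follows.
\end{proof}

\subsection{Statement and proof}

\begin{thm}
The functor $\bQ=\Gamma\circ F_\varnothing\circ\Psi$ restricts to an exact functor
$\Perv^\mix\to\Rep_\varnothing(G)$ with the following properties.
\begin{enumerate}
\item It sends the standard, costandard, simple and indecomposable tilting objects
labelled by $\lambda$ to the corresponding modules of highest weight
$w_\lambda\bullet0$.
\item There is an isomorphism $\bQ\circ\la1\ra\cong\bQ$ inducing
$\bigoplus_n\Ext^k(\cF,\cG\la n\ra)\simto\Ext^k_G(\bQ\cF,\bQ\cG)$ for all $k$.
\item Convolution with a spherical perverse sheaf $\cG$ preserves $\Perv^\mix$,
and $\bQ(\cF\star\cG)\cong\bQ(\cF)\otimes\mathcal S(\cG)^{[1]}$ naturally.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorems~\ref{thm:formality} and~\ref{thm:induction}, $\bQ$ is degrading for
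$\la1\ra$, and the isomorphism in (3) holds on $D^\mix$.

Use the order of Lemma~\ref{lem:order}, and let $\cR_{<\lambda}$ be generated by
the $\irr(w_\mu\bullet0)$ with $\mu<'\lambda$. By (J3), the objects
\[
\Gamma F_\varnothing\bigl(\cO(\lambda)\la-\delta_\lambda\ra\bigr)
=\Gamma\bk(\ell\lambda)[\delta_\lambda],\qquad
\weyl(w_\lambda\bullet0),\qquad\coweyl(w_\lambda\bullet0)
\]
are all isomorphic to $\irr(w_\lambda\bullet0)$ modulo $\cR_{<\lambda}$. By
induction, each of these three families, taken over $\mu<'\lambda$, generates
$\cR_{<\lambda}$. Since $\Gamma F_\varnothing$ is degrading, $\bQ\cJ_*(\lambda)$ is
right orthogonal to $\cR_{<\lambda}$. So is $\coweyl(w_\lambda\bullet0)$, because
$\Ext^\bullet_G(\weyl(\eta),\coweyl(\eta'))=0$ for $\eta\ne\eta'$
\cite[II.4.13]{Ja}. These two objects are isomorphic modulo $\cR_{<\lambda}$, and
the quotient functor is fully faithful on the right orthogonal. Hence
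$\bQ\cJ_*(\lambda)\cong\coweyl(w_\lambda\bullet0)$. Dually,
$\bQ\cJ_!(\lambda)\cong\weyl(w_\lambda\bullet0)$.

The rest is formal, and we argue as in \cite{AR}. The two isomorphisms just proved
show that $\bQ$ is t-exact. Then (2) restates that $\bQ$ is degrading. In
particular $\bQ$ is faithful. So an object whose image is a module is perverse,
which proves (3). Being exact and faithful, $\bQ$ sends the image of a nonzero map
$\cJ_!(\lambda)\to\cJ_*(\lambda)$ to $\irr(w_\lambda\bullet0)$. Finally, it sends
the indecomposable tilting object labelled by $\lambda$ to a tilting module in
which $w_\lambda\bullet0$ is the largest label for $<'$. By (2), the endomorphism
ring of this module is a finite-dimensional graded algebra with local degree-$0$
part. Such an algebra is local \cite[Theorem~3.1]{GG}, so the module is
indecomposable.
\end{proof}

\begin{thebibliography}{BGG}

\bibitem[AR]{AR} P.~Achar and S.~Riche, \emph{Reductive groups, the loop
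Grassmannian, and the Springer resolution}, Invent. Math. 214 (2018);
arXiv:1602.04412.

\bibitem[AR2]{AR2} P.~Achar and S.~Riche, \emph{Modular perverse sheaves on flag
varieties II: Koszul duality and formality}, Duke Math. J. 165 (2016).

\bibitem[ARd]{ARd} P.~Achar and L.~Rider, \emph{The affine Grassmannian and the
Springer resolution in positive characteristic}, Compos. Math. 152 (2016);
arXiv:1408.7050.

\bibitem[AJ]{AJ} H.~H.~Andersen and J.~C.~Jantzen, \emph{Cohomology of induced
representations for algebraic groups}, Math. Ann. 269 (1984).

\bibitem[ABG]{ABG} S.~Arkhipov, R.~Bezrukavnikov and V.~Ginzburg, \emph{Quantum
groups, the loop Grassmannian, and the Springer resolution}, J. Amer. Math. Soc.
17 (2004).

\bibitem[BGG]{BGG} I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand,
\emph{Algebraic bundles over $\mathbb P^n$ and problems of linear algebra},
Funct. Anal. Appl. 12 (1978).

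\bibitem[BR]{BR} R.~Bezrukavnikov and S.~Riche, \emph{On two modular geometric
realizations of an affine Hecke algebra}, arXiv:2402.08281.

\bibitem[CE]{CE} H.~Cartan and S.~Eilenberg, \emph{Homological algebra},
Princeton University Press, 1956.

\bibitem[FP]{FP} E.~Friedlander and B.~Parshall, \emph{Cohomology of Lie algebras
and algebraic groups}, Amer. J. Math. 108 (1986).

\bibitem[GG]{GG} R.~Gordon and E.~Green, \emph{Graded Artin algebras}, J. Algebra
76 (1982).

\bibitem[HKS]{HKS} T.~Hodge, P.~Karuppuchamy and L.~Scott, \emph{Remarks on the
ABG induction theorem}, arXiv:1603.05699.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd
ed., Amer. Math. Soc., 2003.

\bibitem[MR1]{MR1} C.~Mautner and S.~Riche, \emph{On the exotic t-structure in
positive characteristic}, Int. Math. Res. Not. (2016); arXiv:1412.6818.

\bibitem[MR2]{MR2} C.~Mautner and S.~Riche, \emph{Exotic tilting sheaves, parity
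sheaves on affine Grassmannians, and the Mirkovi\'c--Vilonen conjecture},
J. Eur. Math. Soc. 20 (2018); arXiv:1501.07369.

\bibitem[Mi]{Mi} T.~Miyata, \emph{Note on direct summands of modules}, J. Math.
Kyoto Univ. 7 (1967).

\bibitem[Ri]{Ri} J.~Rickard, \emph{Translation functors and equivalences of
derived categories for blocks of algebraic groups}, in \emph{Finite-dimensional
algebras and related topics}, Kluwer, 1994.

\end{thebibliography}

\end{document}
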